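\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem*{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
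\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Qp}{\mathbf{Q}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hC}{\mathrm{h}C_2}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator*{\colim}{colim}

\title{Purity for quadratic forms: from function fields to regular schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Witt group of quadratic bundles on a regular scheme of dimension at most three is the unramified Witt group of its function field, whether or not $2$ is a unit. In every dimension we show that the failure of purity for quadratic forms is controlled by symmetric bilinear forms in high codimension, and we compute the quadratic Witt groups of projective spaces.
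\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Witt group of a scheme, introduced by Knebusch \cite{Kne77}, classifies families of nondegenerate forms modulo those with a Lagrangian. Forms over fields are comparatively well understood, so one would like to recover this group from the generic point.

Let $X$ be an integral regular scheme with function field $K$, and let $\cL$ be a line bundle on $X$. A \emph{quadratic bundle} is a vector bundle $E$ with a quadratic form $q:E\to\cL$ whose polar form identifies $E$ with $\mathcal{H}om(E,\cL)$. A \emph{Lagrangian} is a subbundle which equals its orthogonal and on which $q$ vanishes. Write $W_q(X,\cL)$ for the resulting Witt group. Write $W_q^{\nr}(X,\cL)\subset W_q(K,\cL_K)$ for the group of \emph{unramified} classes, those which come from $W_q(\cO_{X,x},\cL_x)$ for every point $x$ of codimension one. The \emph{purity problem}, which goes back to Knebusch and to Colliot-Th\'el\`ene and Sansuc \cite{CTS79}, asks when the restriction map
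\begin{equation}\label{res}
W_q(X,\cL)\longrightarrow W_q^{\nr}(X,\cL)
\end{equation}
is injective or surjective.

When $2$ is invertible, the answer in low dimensions is classical. Surjectivity in dimension two is proved in \cite{CTS79}. Injectivity for affine schemes of dimension at most three is due to Ojanguren \cite{Oja82} and Pardon \cite{Par84}, and surjectivity in dimension three to Ojanguren, Parimala, Sridharan and Suresh \cite{OPSS99}. Balmer and Walter \cite{BW02} unified and extended these results by means of a spectral sequence: the map \eqref{res} is bijective up to dimension three and surjective in dimension four. Their argument filters the derived category by codimension of support, and identifies the Witt groups of the layers with those of the residue fields by d\'evissage.

These theorems exclude all varieties in characteristic $2$ and all schemes proper and flat over $\ZZ$. For such schemes, the extension theorem of \cite{CTS79} for torsors still gives surjectivity in dimension two, but we know of no earlier general purity theorem beyond that. The difficulty is that d\'evissage fails for quadratic forms. If $k$ is algebraically closed of characteristic $2$, then $W_q(k)$ and $W_q(k[[t]])$ vanish, while the Arf invariant shows that $W_q(k((t)))$ is infinite. Symmetric bilinear forms do satisfy d\'evissage, but for them injectivity already fails on the projective plane (Remark \ref{bilinear}).

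We show that purity for quadratic forms nevertheless holds in the classical range, and that the groups for which d\'evissage fails never obstruct it. Write $\cC^p\subset\Perf(X)$ for the perfect complexes supported in codimension at least $p$, and $L^s_n(\cC^p)$ for the homotopy symmetric $L$-groups of the $\cL$-valued duality. Our main result is the following (Theorem \ref{main} below).

\begin{introthm}\label{thmA}
For every integral regular scheme $X$ and line bundle $\cL$, there is an exact sequence
\[
0\to L^s_0(\cC^3)\to W_q(X,\cL)\to W_q^{\nr}(X,\cL)\to L^s_{-1}(\cC^4).
\]
A generically trivial class vanishes outside a closed subset of codimension at least four, and an unramified class extends to the complement of a closed subset of codimension at least five.
\end{introthm}

The outer terms involve only symmetric bilinear forms. Write $H^p(X,W(\cL))$ for the cohomology of the Gersten--Witt complex formed from the Witt groups of \emph{symmetric bilinear} forms over the residue fields (Definition \ref{gw}).

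\begin{introthm}\label{thmB}
Let $X$ be an integral regular scheme with a line bundle $\cL$.
\begin{enumerate}[label=(\roman*)]
\item If $\dim X\le3$, then \eqref{res} is an isomorphism.
\item If $\dim X\le5$, there is an exact sequence
\[
0\to H^4(X,W(\cL))\to W_q(X,\cL)\to W_q^{\nr}(X,\cL)\to H^5(X,W(\cL)).
\]
In particular, \eqref{res} is surjective if $\dim X=4$.
\item If $X$ is the spectrum of a semilocal ring, then \eqref{res} is bijective for $\dim X\le4$ and surjective for $\dim X=5$.
\end{enumerate}
\end{introthm}

No condition is imposed on the fibre of $X$ over $2$, which may be singular or non-reduced. The bound in (i) is optimal over every field (Proposition \ref{sharp}). Among the applications in \S\ref{applications} are the following.

\begin{introcor}
\begin{enumerate}[label=(\roman*)]
\item $W_q$ is a birational invariant of integral regular schemes of dimension at most three which are proper over a given noetherian ring.
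\item For a smooth connected surface $X$ over an algebraically closed field of characteristic $2$,
\[
W_q(X)\cong H^1_{\mathrm{\acute et}}(X,\ZZ/2)\oplus\Br(X)[2].
\]
\item For a field $k$ of characteristic $2$ and $n\ge1$, we have $W_q(\PP^n_k)\cong W_q(k)$. The group $W_q(\PP^n_k,\cO(1))$ is the bilinear Witt group $W(k)$ for even $n\ge4$, and is zero otherwise.
\item $W_q(\PP^n_\ZZ)$ is $\ZZ\oplus\ZZ/2$ for $n=5,9,13,\dots$, and is $\ZZ$ for all other $n$.
\end{enumerate}
\end{introcor}

\subsubsection{Relation to other work}
The filtration by codimension is that of \cite{BW02}, and when $2$ is invertible Theorems \ref{thmA} and \ref{thmB} follow from that paper. We carry it out in the Poincar\'e $\infty$-categories of Calm\`es et al.\ \cite{CD1,CD2}. The passage from quadratic bundles to such categories uses the comparison theorem of Marlowe and Schlichting \cite{MS24}. They also identify the derived structure for symmetric forms \cite[\S5]{MS24}, and Proposition \ref{witt} is a quadratic counterpart of that result. Genuine Poincar\'e structures on schemes and their localisation sequences were developed by Calm\`es, Harpaz and Nardin \cite{CHN24}. We give direct proofs of the statements of this kind that we need.

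Surgery along a $t$-structure comes from \cite[\S1.3]{CD3}, where it compares genuine and homotopy symmetric $L$-theory in a range depending on the global dimension. Schlichting \cite{Sch25} obtained a range independent of the dimension, for regular rings which contain a field or are smooth over a Dedekind domain. His proof of flat excision uses the fact that the quadratic functor takes values in modules over the ring, as we do. Our main step is to perform surgery on the complexes supported at one point. There a depth estimate gives the required range over every regular local ring, and the forms in the one remaining degree turn out to be alternating.

For local rings, injectivity of \eqref{res} is a case of the Grothendieck--Serre conjecture, and for unramified regular local rings it follows from \cite{Ces22}. Part (ii) of the Corollary is the analogue of a theorem of Fern\'andez-Carmena \cite{FC87} on complex surfaces. Parts (iii) and (iv) concern the quadratic analogue of Arason's theorem \cite{Ara80}, and their proof uses the decomposition of $\Perf(\PP^n)$ employed by Walter \cite{Wal03} and in \cite{CHN24}.

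\subsubsection{A note on organisation}
In \S\ref{derive} we realise $W_q(X,\cL)$ as an $L$-group of perfect complexes and describe the layers of the filtration by codimension. We compute the relevant $L$-groups of these layers in \S\ref{local}. Theorems \ref{thmA} and \ref{thmB} are proved in \S\ref{purity}, and the Corollary in \S\ref{applications}.

\subsection{Notation and conventions}
Regular schemes are assumed noetherian, separated and of finite Krull dimension. Such a scheme has an ample family of line bundles, so $\Perf(X)$ is the bounded derived $\infty$-category of the exact category $\Vect(X)$ \cite[\S2]{TT90}. We write $\mathrm{D}(X)=\mathrm{Ind}(\Perf(X))$ for the quasi-coherent derived $\infty$-category. Tensor products and duals $E^\vee$ of complexes are derived, and gradings are homological. A spectrum or complex is \emph{$a$-truncated} if its homotopy groups vanish above degree $a$. Mapping spaces and spectra are written $\Map$ and $\map$, and $\pi_!$ denotes left Kan extension of presheaves along a functor $\pi$.

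\section{From quadratic bundles to perfect complexes}\label{derive}

In this section we put a Poincar\'e structure on $\Perf(X)$ whose zeroth $L$-group is $W_q(X,\cL)$. It is obtained by taking global sections of a functor with values in $\mathrm{D}(X)$, which makes its behaviour under localisation easy to determine.

\subsection{Recollections on Poincar\'e categories}
We follow \cite{CD1}. A functor between stable $\infty$-categories is \emph{quadratic} if it is reduced and $2$-excisive. It is exact precisely when its polarisation, or second cross effect, vanishes. A \emph{Poincar\'e category} $(\cC,\Qp)$ is a small stable $\infty$-category with a quadratic functor $\Qp:\cC^{\op}\to\mathrm{Sp}$ whose polarisation is $\map(E,\DD F)$ for a duality $\DD$.

An $n$-dimensional \emph{Poincar\'e object} is an object $E$ with a point $q\in\Omega^{\infty+n}\Qp(E)$ inducing an equivalence $E\simeq(\DD E)[-n]$. A map $V\to E$ together with a nullhomotopy of $q|_V$ is called \emph{isotropic}. It gives a nullcomposite sequence
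\[
V\to E\to(\DD V)[-n],
\]
and it is a \emph{Lagrangian} if this is a fibre sequence. The group $L_n(\cC,\Qp)$ is the monoid of $n$-dimensional Poincar\'e objects modulo those with a Lagrangian. It is $\pi_n$ of a spectrum $L(\cC,\Qp)$.

\begin{recollection}\label{facts}
We use the following results.
\begin{enumerate}[label=(\alph*)]
\item\label{surgery} \emph{Surgery} \cite[\S2.4]{CD2}. If $V\to E$ is isotropic, then the cofibre of $V\to\fib(E\to(\DD V)[-n])$ carries a Poincar\'e form with the same class in $L_n$ as $(E,q)$.
\item\label{loc} \emph{Localisation} \cite[Ex.\ 1.1.7, \S4.4]{CD2}. Let $\cN\subset\cC$ be a thick subcategory closed under $\DD$, with Verdier projection $\pi$. Then $(\cC/\cN,\pi_!\Qp)$ is a Poincar\'e category, and there is a natural fibre sequence
\[
L(\cN,\Qp)\to L(\cC,\Qp)\to L(\cC/\cN,\pi_!\Qp).
\]
\item\label{ext} \emph{Extension} \cite[Th.\ 2.19]{BGMN22}. Let $\cA$ be a small additive category, $\mathrm{K}_b(\cA)$ its stable $\infty$-category of bounded complexes up to chain homotopy equivalence, and $\cD$ a presentable stable $\infty$-category. Restriction is an equivalence from quadratic functors $\mathrm{K}_b(\cA)\to\cD$ to reduced functors $\cA\to\cD$ of polynomial degree at most two.
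\item\label{comp} \emph{Comparison} \cite[Th.\ 2, \S2.7]{MS24}. Let $(\cE,Q)$ be an exact form category with strong duality in the sense of \cite{Sch21}. Let $\Qp_\oplus$ be the quadratic extension of $Q$ to $\mathrm{K}_b(\cE)$, and $\pi:\mathrm{K}_b(\cE)\to\mathrm{D}_b(\cE)$ the projection. Then $(\mathrm{D}_b(\cE),\pi_!\Qp_\oplus)$ is a Poincar\'e category with the induced duality, and the inclusion of $\cE$ induces an equivalence of Grothendieck--Witt spectra. Taking $\pi_0$ and dividing by hyperbolic classes identifies the Witt group of $(\cE,Q)$ with $L_0(\mathrm{D}_b(\cE),\pi_!\Qp_\oplus)$.
\end{enumerate}
\end{recollection}

All our Kan extensions are computed by the following observation.

\begin{lemma}\label{kan}
Let $\pi:\cC\to\cD$ be a functor of small $\infty$-categories. Let $(c_i)$ be a cofiltered diagram in $\cC$ such that $\colim_i\Map(c_i,c)\to\colim_i\Map(\pi c_i,\pi c)$ is an equivalence for every $c\in\cC$. Then for every presheaf of spectra $G$ on $\cC$, the map
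\[
\colim_iG(c_i)\to\colim_i(\pi_!G)(\pi c_i)
\]
is an equivalence.
\end{lemma}

\begin{proof}
Both sides preserve colimits in $G$. By hypothesis they agree on the presheaves $\Sigma^\infty_+\Map(-,c)$, which generate under colimits and shifts.
\end{proof}

\subsection{The derived symmetric square}

\begin{construction}
For a finitely generated projective module $P$ over a commutative ring $R$, the norm factors as
\[
(P\otimes P)_{\hC}\to\Sym^2_RP\to(P\otimes P)^{\hC}.
\]
Extend these three functors to $\Perf(R)$ by Recollection \ref{facts}\ref{ext}, and then to $\mathrm{D}(R)$ by filtered colimits. We obtain maps of quadratic endofunctors of $\mathrm{D}(R)$,
\begin{equation}\label{three}
(Y\otimes Y)_{\hC}\to S(Y)\to S^s(Y),
\end{equation}
where $S^s(Y)=(Y\otimes Y)^{\hC}$ for perfect $Y$.

On projective modules, the diagram commutes with base change and both maps are equivalences on polarisations. By uniqueness of the extension, the same holds for \eqref{three}. The common polarisation is $Y\otimes Y'$. Taking the limit over affine open subsets defines \eqref{three} on $\mathrm{D}(X)$ for a scheme $X$, compatibly with pullback.

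The functor $S$ is the usual derived symmetric square. The d\'ecalage equivalence $S(P[1])\simeq(\Lambda^2P)[2]$ of \cite[I.4.3.2]{Ill71} gives
\begin{equation}\label{decalage}
S(R[1])\simeq0.
\end{equation}
\end{construction}

Let $X$ be regular, and let $Z\subset X$ be stable under specialisation. An object of $\mathrm{D}(X)$ is \emph{$Z$-torsion} if its stalks vanish outside $Z$, and \emph{$Z$-local} if it is right orthogonal to the $Z$-torsion objects. The torsion objects are generated under colimits by the perfect complexes supported in $Z$ \cite[Th.\ 6.8]{Rou08}. Each $Y$ sits in a fibre sequence
\begin{equation}\label{triangle}
\Gamma_ZY\to Y\to J_ZY
\end{equation}
with $\Gamma_ZY$ torsion and $J_ZY$ local. It is obtained by tensoring $Y$ with the corresponding sequence for $\cO_X$.

\begin{lemma}\label{supports}
For $T=S$ and $T=S^s$, there are natural equivalences $T(\Gamma_ZY)\simeq\Gamma_ZT(Y)$ and $T(J_ZY)\simeq J_ZT(Y)$.
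\end{lemma}

\begin{proof}
Put $T_0(Y)=(Y\otimes Y)_{\hC}$ and $T_1=\cofib(T_0\to T)$. It suffices to show that $T_0$ and $T_1$ send \eqref{triangle} to a fibre sequence, preserve torsion objects and preserve local objects. For $T_0$ this holds because $\Gamma_Z$ and $J_Z$ are given by tensoring with idempotent objects.

The functor $T_1$ has zero polarisation, so it is exact and preserves colimits. It commutes with taking stalks, so it preserves torsion objects. An object is $Z$-local if and only if it is $Z'$-local for every closed $Z'\subset Z$, and this can be checked on affine open subsets. For the last property we may therefore take $X=\Spec R$ and $Z=V(f_1,\dots,f_m)$. The local objects are then generated under colimits and shifts by the modules $R[1/f_i]$. Multiplication by $f$ on $R$ induces multiplication by $f^2$ on $T_0(R)$ and $T(R)$. Hence $f$ acts invertibly on $T_0(R[1/f])$ and $T(R[1/f])$, and so on $T_1(R[1/f])$.
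\end{proof}

\subsection{The derived Poincar\'e category of a regular scheme}
Fix a regular scheme $X$ and a line bundle $\cL$. For $E\in\Perf(X)$, set
\[
\Qp(E)=\RG(X,S(E^\vee)\otimes\cL),\qquad
\Qp^s(E)=\RG(X,S^s(E^\vee)\otimes\cL)=\map(E\otimes E,\cL)^{\hC}.
\]
These are Poincar\'e structures with duality $\DD E=E^\vee\otimes\cL$, and \eqref{three} gives a duality-preserving map $\Qp\to\Qp^s$. We write $L_n$ and $L^s_n$ for the $L$-groups formed with $\Qp$ and $\Qp^s$ respectively.

\begin{proposition}\label{witt}
Regarding a quadratic bundle as a complex in degree zero gives an isomorphism $W_q(X,\cL)\cong L_0(\Perf(X))$.
\end{proposition}

\begin{proof}
The quadratic forms on a vector bundle $E$ form the group $Q(E)=H^0(X,\Sym^2(E^\vee)\otimes\cL)$. A form which vanishes on a subbundle contained in the radical of its polar form descends uniquely to the quotient. Thus $(\Vect(X),Q)$ is an exact form category, with Witt group $W_q(X,\cL)$.

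Let $\Qp_\oplus$ and $\pi$ be as in Recollection \ref{facts}\ref{comp}. The map $H^0\to\RG$ on vector bundles extends to a map $\Qp_\oplus\to\Qp\circ\pi$. It suffices to show that its adjoint $\pi_!\Qp_\oplus\to\Qp$ is an equivalence. On polarisations it is the identity of $\map(E,\DD F)$. Its fibre is therefore exact, and so has the form $\map(-,N)$ for some $N\in\mathrm{D}(X)$.

Let $f$ be a section of a line bundle $\cM$ whose nonvanishing locus $U$ is affine. Consider the tower $\cdots\to\cM^{-2}\to\cM^{-1}\to\cO_X$ given by $f$. For a bounded complex $E$ of vector bundles, $\colim_i\map(\cM^{-i},E)$ is $\Gamma(U,E)$, whether it is computed in $\mathrm{K}_b(\Vect(X))$ or in $\Perf(X)$. Lemma \ref{kan} gives
\[
\colim_i(\pi_!\Qp_\oplus)(\cM^{-i})\simeq\colim_iH^0(X,\cM^{2i}\otimes\cL)=\Gamma(U,\cL).
\]
This maps by an equivalence to $\colim_i\Qp(\cM^{-i})=\RG(U,\cL)$. Hence $\RG(U,N)=\colim_i\map(\cM^{-i},N)$ vanishes. Such subsets $U$ cover $X$, so $N=0$.
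\end{proof}

\subsection{The filtration by codimension}
Write $X^{(p)}$ for the set of points with $\dim\cO_{X,x}=p$. The subcategories $\cC^p\subset\Perf(X)$ are thick and closed under duality, and they vanish for $p>\dim X$. For $x\in X$, let $\cC_x\subset\Perf(\cO_{X,x})$ consist of the complexes with homology of finite length. We equip it with the structures $\Qp$ and $\Qp^s$ defined by $\cL_x$.

\begin{proposition}\label{layers}
Taking stalks gives a fibre sequence
\[
L(\cC^{p+1})\to L(\cC^p)\to\bigoplus_{x\in X^{(p)}}L(\cC_x),
\]
and likewise for $L^s$. These sequences are compatible with $L\to L^s$ and with restriction to open subschemes and local rings.
\end{proposition}

\begin{proof}
Let $Z$ be the set of points of codimension greater than $p$, and let $\pi:\cC^p\to\cC^p/\cC^{p+1}$ be the projection. For $G\in\mathrm{D}(X)$ supported in codimension at least $p$, we have the usual formula
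\[
\RG(X,J_ZG)\simeq\bigoplus_{x\in X^{(p)}}G_x.
\]
Fix $E\in\cC^p$. The maps $E'\to E$ with cofibre in $\cC^{p+1}$ form a cofiltered diagram, and $\map(\pi E,\pi F)\simeq\colim\map(E',F)$ by \cite[Th.\ I.3.3]{NS18}. Since $\cC^{p+1}$ generates the $Z$-torsion objects, $\colim(E')^\vee\simeq J_Z(E^\vee)$. Therefore
\[
\map(\pi E,\pi F)\simeq\RG(X,J_Z(E^\vee\otimes F))\simeq\bigoplus_{x\in X^{(p)}}\map(E_x,F_x).
\]
So $\cC^p/\cC^{p+1}\to\bigoplus_x\cC_x$ is fully faithful. It is essentially surjective because $k(x)$ generates $\cC_x$ under shifts and extensions and is the stalk of $\cO_{\overline{\{x\}}}$, which is perfect by regularity.

The functors $S$ and $\RG$ preserve filtered colimits, so Lemmas \ref{kan} and \ref{supports} give
\[
(\pi_!\Qp)(\pi E)\simeq\RG\bigl(X,S(J_ZE^\vee)\otimes\cL\bigr)\simeq\RG\bigl(X,J_Z(S(E^\vee)\otimes\cL)\bigr)\simeq\bigoplus_{x\in X^{(p)}}\Qp(E_x).
\]
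The same holds for $\Qp^s$. Now apply Recollection \ref{facts}\ref{loc}.
\end{proof}

\section{Quadratic forms supported at a point}\label{local}

In this section $(R,\mathfrak m,k)$ is a regular local ring of dimension $d\ge0$, and $\cC$ is the $\infty$-category of perfect complexes with homology of finite length. We trivialise the line bundle, so that $\Qp(E)=S(E^\vee)$. We compute $L_n(\cC)$ for all $n>-d$.

\subsection{Recollections on modules of finite length}
We have $\Gamma_{\mathfrak m}R\simeq I[-d]$, where $I$ is an injective hull of $k$. For a module $M$ of finite length, $M^\vee\simeq M^*[-d]$ with $M^*=\Hom_R(M,I)$. More generally, for $E\in\cC$,
\begin{equation}\label{matlis}
H_i(E^\vee)\cong H_{-i-d}(E)^*.
\end{equation}

For $\epsilon=\pm1$, let $W^\epsilon_{\mathrm{fl}}(R)$ be the Witt group of nondegenerate $R$-bilinear forms $b:M\times M\to I$ on modules of finite length satisfying $b(y,x)=\epsilon b(x,y)$. Here a form is \emph{metabolic} if there is a submodule $N=N^\perp$. Let $W^\epsilon(k,\omega)$ be the corresponding group for $k$-vector spaces, with values in the socle $\omega$ of $I$, which is a line over $k$. The next lemma is the classical d\'evissage of \cite{QSS79}. We recall its proof to make clear that it holds when $2$ is not a unit.

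\begin{lemma}\label{devissage}
A form with trivial class in $W^\epsilon_{\mathrm{fl}}(R)$ is metabolic, and $W^\epsilon(k,\omega)\to W^\epsilon_{\mathrm{fl}}(R)$ is an isomorphism.
\end{lemma}

\begin{proof}
If $N\subset N^\perp$ and $P=P^\perp$ are submodules of a nondegenerate form, then $(P\cap N^\perp)+N$ is its own orthogonal by the modular law. So $N^\perp/N$ is metabolic. If $M\perp M'$ and $M'$ are metabolic, we apply this in $M\perp M'$ to a Lagrangian $N$ of $M'$, and find that $M$ is metabolic. This proves the first claim, and with it injectivity.

If $N\subset N^\perp$ in $M$, then $N^\perp$ is a Lagrangian of $M\perp-(N^\perp/N)$. So every class is represented by a form with no nonzero isotropic submodule. Such a module is killed by $\mathfrak m$: if $\mathfrak m^aM=0$ with $a\ge2$, then $\mathfrak m^{a-1}M$ is isotropic.
\end{proof}

\subsection{A truncation estimate}

\begin{proposition}\label{estimate}
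Let $E\in\cC$ have homology in degrees at least $a$. Then $\Qp^s(E)$ is $(-2a-d)$-truncated, and the fibre of $\Qp(E)\to\Qp^s(E)$ is $(-a-d)$-truncated.
\end{proposition}

\begin{proof}
The complex $E\otimes E$ has homology in degrees at least $2a$. By \eqref{matlis} its dual is $(-2a-d)$-truncated, and hence so are the homotopy fixed points of the dual.

Let $\Phi=\fib(S\to S^s)$. This is an exact endofunctor of $\mathrm{D}(R)$, and the fibre in question is $\Phi(E^\vee)$. By Lemma \ref{supports} it is $\mathfrak m$-torsion, so it equals $\Gamma_{\mathfrak m}\Phi(E^\vee)$. A minimal free resolution of $E$ is bounded and lies in degrees at least $a$. Thus $E^\vee$ is a finite iterated extension of objects $R[i]$ with $i\le-a$. By exactness, it suffices to show that
\[
\Gamma_{\mathfrak m}\Phi(R)=\fib\bigl(\Gamma_{\mathfrak m}R\to\Gamma_{\mathfrak m}(R^{\hC})\bigr)
\]
is $(-d)$-truncated. The source of this map is $I[-d]$. The complex
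\[
R^{\hC}=\bigl(R\xrightarrow{0}R\xrightarrow{2}R\xrightarrow{0}R\xrightarrow{2}\cdots\bigr)
\]
is a direct sum of bounded free complexes in degrees at most zero, so the target is also $(-d)$-truncated. The fibre of a map of $(-d)$-truncated objects is $(-d)$-truncated.
\end{proof}

Let $M$ have finite length, and let $n=2j-d$. The complex $\map(M[-j]\otimes M[-j],R)$ is $n$-truncated, with top homotopy group $\Hom_R(M\otimes_RM,I)$. The group $C_2$ acts on the latter by $(-1)^j$ times the transposition. Hence $\pi_n\Qp^s(M[-j])$ is the group of $(-1)^j$-symmetric forms $M\times M\to I$.

\begin{lemma}\label{forms}
With $n=2j-d$, the map $\pi_n\Qp(M[-j])\to\pi_n\Qp^s(M[-j])$ is bijective for $j\ge2$. For $j=1$ it is injective, and each form $b$ in its image is alternating, that is, $b(x,x)=0$ for all $x\in M$.
\end{lemma}

\begin{proof}
By Proposition \ref{estimate}, the fibre of $\Qp(M[-j])\to\Qp^s(M[-j])$ is $(j-d)$-truncated. We have $j-d<n$ for $j\ge1$, and $j-d<n-1$ for $j\ge2$. This gives the claims on injectivity and bijectivity.

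Let $j=1$, and let $b$ be the image of $q\in\pi_nS(M^\vee[1])$. An element $x\in M$ gives a map $R\to M$. Its dual $M^\vee\to R$ lifts to $\Gamma_{\mathfrak m}R$, because $M^\vee$ is torsion. Writing $Y=\Gamma_{\mathfrak m}R[1]$, we obtain a commutative square
\[
\begin{array}{ccc}
\pi_nS(M^\vee[1])&\longrightarrow&\pi_n(M^\vee[1]\otimes M^\vee[1])=\Hom_R(M\otimes_RM,I)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
\pi_nS(Y)&\longrightarrow&\pi_n(Y\otimes Y)=\pi_n(\Gamma_{\mathfrak m}R[2])=I.
\end{array}
\]
Up to sign, the right-hand map is evaluation at $x\otimes x$. By Lemma \ref{supports} and \eqref{decalage}, $S(Y)\simeq\Gamma_{\mathfrak m}S(R[1])\simeq0$. Therefore $b(x,x)=0$.
\end{proof}

\subsection{Surgery on complexes of finite length}

\begin{theorem}\label{rows}
Suppose $n+d\ge1$.
\begin{enumerate}[label=(\roman*)]
\item If $n+d$ is odd, then $L_n(\cC)=L^s_n(\cC)=0$.
\item If $n+d=2$, then $L_n(\cC)=0$.
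\item If $n+d=2j\ge4$, then $L_n(\cC)\xrightarrow{\cong}L^s_n(\cC)\cong W^{(-1)^j}(k,\omega)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(E,q)$ be an $n$-dimensional Poincar\'e object for $\Qp$ or for $\Qp^s$. By \eqref{matlis}, $q$ induces isomorphisms
\begin{equation}\label{pd}
H_i(E)\cong H_{-n-d-i}(E)^*.
\end{equation}
For $c\ge0$, let $V_c=\tau_{\ge-c}E$. This object lies in $\cC$ because $R$ is regular. By Proposition \ref{estimate}, both $\Qp(V_c)$ and $\Qp^s(V_c)$ are $(2c-d)$-truncated. So $V_c\to E$ is canonically isotropic whenever $2c<n+d$.

Suppose $n+d=2j+1$ with $j\ge0$, and take $V=V_j$. The complex $V^\vee[-n]$ has homology in degrees at most $-j-1$. By \eqref{pd}, the map $E\to V^\vee[-n]$ is an isomorphism on homology in those degrees. Thus $V$ is a Lagrangian, which proves (i).

Suppose now that $n+d=2j$ with $j\ge1$, and put $\epsilon=(-1)^j$. By \eqref{pd}, $H_{-j}(E)$ carries a nondegenerate $\epsilon$-symmetric form. If $V\to E$ is a Lagrangian, the sequence
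\[
H_{-j}(V)\to H_{-j}(E)\to H_{-j}(V)^*
\]
is exact, so the image of the first map is its own orthogonal. We therefore have compatible homomorphisms
\[
h:L_n(\cC)\to W^\epsilon_{\mathrm{fl}}(R),\qquad h^s:L^s_n(\cC)\to W^\epsilon_{\mathrm{fl}}(R).
\]
By \eqref{pd} again, surgery on $V_{j-1}\to E$ leaves a complex with homology only in degree $-j$. So every class in either group is represented by a Poincar\'e object $(M[-j],q)$ with $M$ a module. Let $b$ be its bilinear form.

Suppose $b$ has trivial Witt class. By Lemma \ref{devissage} there is a submodule $N=N^\perp$ of $M$. The restriction of $q$ to $N[-j]$ has zero bilinear form, so it is nullhomotopic; for $\Qp$ this uses the injectivity in Lemma \ref{forms}. Since $0\to N\to M\to N^*\to0$ is exact, $N[-j]$ is a Lagrangian. Hence $h$ and $h^s$ are injective.

For $j\ge2$, every $\epsilon$-symmetric form on $M$ lifts to $\pi_n\Qp(M[-j])$ by Lemma \ref{forms}. So $h$ and $h^s$ are surjective, and (iii) follows from Lemma \ref{devissage}.

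For $j=1$ and the structure $\Qp$, the form $b$ is alternating by Lemma \ref{forms}. If $N$ is a maximal isotropic submodule and $x\in N^\perp$, then $N+Rx$ is isotropic, so $x\in N$. Thus $b$ is metabolic. The injective map $h$ is therefore zero, which proves (ii).
\end{proof}

\section{Purity}\label{purity}

We now assemble the local computations. Throughout, $X$ is a regular scheme with a line bundle $\cL$. Put
\[
G^p_n=\bigoplus_{x\in X^{(p)}}L_n(\cC_x),\qquad G^{s,p}_n=\bigoplus_{x\in X^{(p)}}L^s_n(\cC_x).
\]
Proposition \ref{layers} gives exact sequences
\begin{equation}\label{les}
G^p_{n+1}\to L_n(\cC^{p+1})\to L_n(\cC^p)\to G^p_n\to L_{n-1}(\cC^{p+1})
\end{equation}
and their analogues for $L^s$. Theorem \ref{rows} gives
\begin{equation}\label{gap}
G^p_n=0\quad\text{for }1\le n+p\le3.
\end{equation}

\subsection{Comparing Witt groups}

\begin{proposition}\label{agree}
The map $L_n(\cC^p)\to L^s_n(\cC^p)$ is an isomorphism for $n+p\ge3$.
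\end{proposition}

\begin{proof}
Let $x$ have codimension $c\ge p$. By Theorem \ref{rows}, $L_i(\cC_x)\to L^s_i(\cC_x)$ is bijective for $i+c\ge3$ and injective for $i+c=2$. So the fibre of $L(\cC_x)\to L^s(\cC_x)$ is $(1-c)$-truncated. By Proposition \ref{layers} and descending induction on $p$, the fibre of $L(\cC^p)\to L^s(\cC^p)$ is $(1-p)$-truncated.
\end{proof}

\begin{theorem}\label{main}
If $X$ is integral, there is an exact sequence
\[
0\to L^s_0(\cC^3)\to W_q(X,\cL)\to W_q^{\nr}(X,\cL)\to L^s_{-1}(\cC^4),
\]
compatible with restriction to nonempty open subschemes. Each class in the first group is represented by a complex supported in codimension at least four, and each class in the last by a complex supported in codimension at least five.
\end{theorem}

\begin{proof}
By Proposition \ref{witt}, $L_0(\cC^0)=W_q(X,\cL)$ and $G^0_0=W_q(K,\cL_K)$. Since $G^0_1=G^1_0=0$, the sequences \eqref{les} give exact sequences
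\begin{gather*}
0\to L_0(\cC^1)\to W_q(X,\cL)\to W_q(K,\cL_K)\xrightarrow{\partial}L_{-1}(\cC^1),\\
0\to L_{-1}(\cC^2)\to L_{-1}(\cC^1)\to G^1_{-1}.
\end{gather*}
Let $x\in X^{(1)}$. The first sequence for $\Spec\cO_{X,x}$ shows that a class $\alpha\in W_q(K,\cL_K)$ comes from $\cO_{X,x}$ precisely when $\partial\alpha$ has zero image in $L_{-1}(\cC_x)$. Hence $\alpha$ is unramified precisely when $\partial\alpha$ lies in $L_{-1}(\cC^2)$. We obtain an exact sequence
\[
0\to L_0(\cC^1)\to W_q(X,\cL)\to W_q^{\nr}(X,\cL)\to L_{-1}(\cC^2).
\]
By \eqref{gap}, the groups $G^p_0$ and $G^p_1$ vanish for $p=1,2$, and the groups $G^p_{-1}$ and $G^p_0$ vanish for $p=2,3$. Together with Proposition \ref{agree}, this gives
\[
L_0(\cC^1)\cong L_0(\cC^3)\cong L^s_0(\cC^3),\qquad L_{-1}(\cC^2)\cong L_{-1}(\cC^4)\cong L^s_{-1}(\cC^4).
\]
Finally, $G^{s,3}_0=G^{s,4}_{-1}=0$ by Theorem \ref{rows}(i). So $L^s_0(\cC^4)\to L^s_0(\cC^3)$ and $L^s_{-1}(\cC^5)\to L^s_{-1}(\cC^4)$ are surjective.
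\end{proof}

The last sentence of Theorem \ref{thmA} follows by restricting to the complement of the support of a representing complex.

\subsection{Schemes of low dimension}

\begin{definition}\label{gw}
For $x\in X^{(p)}$, let $\omega_x$ be the $k(x)$-line $\Ext^p_{\cO_{X,x}}(k(x),\cL_x)$. The \emph{Gersten--Witt complex} has terms
\[
C^p=G^{s,p}_{4-p}\cong\bigoplus_{x\in X^{(p)}}W^{+}(k(x),\omega_x)
\]
and differentials $C^p\to L^s_{3-p}(\cC^{p+1})\to C^{p+1}$. Its cohomology is denoted $H^p(X,W(\cL))$.
\end{definition}

\begin{lemma}\label{top}
If $X$ is the spectrum of a regular semilocal domain $R$ of dimension $d\ge2$, then $H^d(X,W(\cL))=0$.
\end{lemma}

\begin{proof}
We may take $\cL=\cO_X$. Since $C^d=L^s_{4-d}(\cC^d)$, we must show that this group maps to zero in $L^s_{4-d}(\cC^{d-1})$.

Fix $x\in X^{(d)}$. By the Chinese remainder theorem, there are $t_1,\dots,t_d\in R$ forming a regular system of parameters at $x$, with $t_1$ a unit at every other closed point. The Koszul complex $K(t_i)$ is the algebraic boundary of the symmetric form $\langle t_i\rangle$ on $R$. It is therefore a $(-1)$-dimensional Poincar\'e object for $\Qp^s$ with a Lagrangian in $\Perf(R)$; see \cite[Ch.\ 1]{Ran81} for boundaries and products. For $u\in R^\times$, the product
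\[
\bigl(\langle u\rangle\otimes K(t_1)\otimes\cdots\otimes K(t_d)\bigr)[-2]
\]
is a Poincar\'e object of dimension $4-d$ with underlying complex $k(x)[-2]$. The map $R^\times\to k(x)^\times$ is surjective, so we obtain all forms of rank one in this way. These generate $W^+(k(x),\omega_x)$.

Tensoring the Lagrangian of $K(t_d)$ with the remaining factors gives a Lagrangian of the product. It is supported on $V(t_1,\dots,t_{d-1})$. The only closed point of this set is $x$, so it has codimension $d-1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose $\dim X\le5$, so that $\cC^6=0$. The groups $G^{s,p}_n$ vanish for $n+p=3$ and $n+p=5$. The symmetric analogue of \eqref{les} therefore gives exact sequences
\begin{gather*}
0\to L^s_0(\cC^4)\to C^4\to C^5\to L^s_{-1}(\cC^4)\to0,\\
C^3\to L^s_0(\cC^4)\to L^s_0(\cC^3)\to0.
\end{gather*}
Hence $L^s_0(\cC^3)\cong H^4(X,W(\cL))$ and $L^s_{-1}(\cC^4)\cong H^5(X,W(\cL))$. Theorem \ref{main} now gives (ii). Part (i) follows because $C^p=0$ for $p>\dim X$, and part (iii) follows from (ii) and Lemma \ref{top}.
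\end{proof}

\subsection{Sharpness}

\begin{proposition}\label{sharp}
Let $X$ be a smooth proper connected variety of dimension $2j\ge4$ over a field $k$, with a rational point $x$ and canonical bundle $\omega_X$. Then $W^{(-1)^j}(k)$ is a direct summand of the kernel of $W_q(X,\omega_X)\to W_q^{\nr}(X,\omega_X)$. In particular, this kernel is nonzero if $j=2$, and for all $j\ge2$ if $k$ has characteristic $2$.
\end{proposition}

\begin{proof}
By Serre duality, $\RG$ and the trace $\RG(X,\omega_X)\to k[-2j]$ give a duality-preserving functor, and hence a map $L^s_0(\Perf(X))\to L^s_{2j}(\Perf(k))$. Put $\epsilon=(-1)^j$. By Theorem \ref{rows} for $\cO_{X,x}$ and for $k$, we obtain a composite
\[
W^\epsilon(k,\omega_x)\cong L_0(\cC_x)\to W_q(X,\omega_X)\to L^s_{2j}(\Perf(k))\cong W^\epsilon(k).
\]
It keeps the underlying vector space of a form, and composes the form with a fixed linear map $\omega_x\to k$. This linear map is nonzero, because nondegeneracy is preserved. So the composite is an isomorphism. The classes coming from $L_0(\cC_x)$ are generically trivial.
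\end{proof}

\begin{remark}\label{bilinear}
Theorem \ref{thmB}(i) is false for symmetric bilinear forms. On $X=\PP^2_k$ in characteristic $2$, the exterior product makes $\Omega^1_X$ an $\omega_X$-valued symmetric bundle. It is alternating, hence generically metabolic. By Serre duality every metabolic bundle has even Euler characteristic, whereas $\chi(\Omega^1_X)=-1$. So its Witt class is nonzero. It is Theorem \ref{rows}(ii) that excludes such classes for quadratic forms.
\end{remark}

\section{Applications}\label{applications}

In this section we prove the Corollary of the introduction.

\subsection{Birational invariance and surfaces}

\begin{corollary}
Let $X$ and $Y$ be integral regular schemes of dimension at most three, proper over a noetherian ring $A$ and birational over $A$. Then $W_q(X)$ and $W_q(Y)$ are the same subgroup of the Witt group of their common function field $K$.
\end{corollary}

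\begin{proof}
For $y\in Y^{(1)}$, the map $\Spec K\to X$ extends to $\Spec\cO_{Y,y}$ by properness. By Theorem \ref{thmB}(i), it follows that $W_q(X)\subset W_q^{\nr}(Y)=W_q(Y)$. The reverse inclusion holds by symmetry.
\end{proof}

\begin{corollary}
For a smooth connected surface $X$ over an algebraically closed field of characteristic $2$, the Arf and Clifford invariants give an isomorphism
\[
W_q(X)\cong H^1_{\mathrm{\acute et}}(X,\ZZ/2)\oplus\Br(X)[2].
\]
\end{corollary}

\begin{proof}
By the Tsen--Lang theorem, every quadratic form of dimension greater than four over $K$ is isotropic. So quadratic Pfister forms of dimension eight over $K$ are hyperbolic. Kato's description of the Pfister filtration of $W_q(K)$ \cite{Kat82} then shows that the two invariants give an isomorphism
\[
W_q(K)\cong H^1(K,\ZZ/2)\oplus\Br(K)[2].
\]

Let $V=\cO_{X,x}$ with $x\in X^{(1)}$. Both invariants are defined on $W_q(V)$, and we claim that they map it onto $H^1(V,\ZZ/2)\oplus\Br(V)[2]$. By Artin--Schreier theory, the forms $[1,a]=s^2+st+at^2$ with $a\in V$ realise the first summand. The exact sequences of \'etale sheaves
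\[
0\to\mathbb{G}_m\xrightarrow{2}\mathbb{G}_m\to\Omega^1_{\log}\to0,\qquad0\to\Omega^1_{\log}\to\Omega^1\to\Omega^1/d\cO\to0
\]
give a surjection $\Omega^1_V\to\Br(V)[2]$, which sends $a\,db/b$ to the quaternion algebra $[a,b)$. Since $V$ is local, the differentials $a\,db/b$ with $b\in V^\times$ generate $\Omega^1_V$. The form $[1,a]\perp b[1,a]$ has invariants $(0,[a,b))$, which proves the claim.

Thus a class in $W_q(K)$ is unramified exactly when both of its invariants are. We conclude by Theorem \ref{thmB}(i), purity of the branch locus, and purity for Brauer groups of regular surfaces \cite[\S2]{Gro68}.
\end{proof}

\subsection{Projective spaces}
For a regular ring $A$, write $L_n(A)$ for $L_n(\Perf(A))$. By Proposition \ref{agree}, this is the homotopy symmetric group $L^s_n(A)$ when $n\ge3$.

\begin{theorem}
Let $A$ be a regular ring, $n\ge1$ and $l\in\ZZ$. Then
\[
W_q(\PP^n_A,\cO(l))\cong
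\begin{cases}
W_q(A),&l\text{ even},\ n\text{ even},\\
W_q(A)\oplus L_n(A),&l\text{ even},\ n\text{ odd},\\
L_n(A),&l\text{ odd},\ n\text{ even},\\
0,&l\text{ odd},\ n\text{ odd}.
\end{cases}
\]
\end{theorem}

\begin{proof}
For $M\in\Perf(A)$, write $M(i)=M\otimes_A\cO(i)$. There is a natural equivalence
\begin{equation}\label{twist}
\Qp(M(i))\simeq\RG(\PP^n_A,\cO(l-2i))\otimes_AS(M^\vee),
\end{equation}
since both sides are quadratic in $M$ and agree on projective modules.

For $b-a\le n$, let $\cC_{[a,b]}$ be the stable subcategory generated by the objects $M(i)$ with $a\le i\le b$. We have $\map(M(i'),N(i))=0$ for $0<i'-i\le n$, so the twists give a semiorthogonal decomposition of $\cC_{[a,b]}$. This subcategory is thick, and it is all of $\Perf(\PP^n_A)$ when $b-a=n$ \cite{Bei78}. From now on we take $a+b=l$, so that it is closed under duality. We shall use the following case of Lemma \ref{kan}, for a constant diagram: if $\pi$ is a Verdier projection and $E$ is left orthogonal to its kernel, then $(\pi_!\Qp)(\pi E)\simeq\Qp(E)$.

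Suppose $1\le b-a\le n$. Each object $E$ of $\cC_{[a,b]}/\cC_{[a+1,b-1]}$ sits in an essentially unique fibre sequence $M(b)\to E\to N(a)$. By \eqref{twist}, the quadratic functor vanishes on $M(b)$, since $\RG(\PP^n_A,\cO(a-b))=0$. The duality exchanges the two factors of the decomposition. By uniqueness of the decomposition, $M(b)$ is then a Lagrangian for every Poincar\'e form on $E$, of any dimension. So the quotient has zero $L$-theory. By Recollection \ref{facts}\ref{loc} and induction, $L(\cC_{[a,b]})$ is $L(\cC_{[l/2,l/2]})\simeq L(A)$ for even $l$, and is zero for odd $l$.

If $l+n$ is even, we take $b-a=n$ and conclude by Proposition \ref{witt}.

If $l+n$ is odd, we take $b-a=n-1$. The objects $M(b+1)$ are left orthogonal to $\cC_{[a,b]}$, and they identify $\Perf(\PP^n_A)/\cC_{[a,b]}$ with $\Perf(A)$. Since $l-2(b+1)=-n-1$, the equivalence \eqref{twist} identifies the quadratic functor of this quotient with $M\mapsto S(M^\vee)[-n]$. Its zeroth $L$-group is $L_n(A)$. For even $l$, restriction to an $A$-point splits $L(\cC_{[a,b]})\to L(\Perf(\PP^n_A))$. The result follows from Recollection \ref{facts}\ref{loc} and Proposition \ref{witt}.
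\end{proof}

For a field $k$ of characteristic $2$, Theorem \ref{rows} with $d=0$ shows that $L_n(k)$ is $W(k)$ for even $n\ge4$ and is zero for all other $n\ge1$. This gives part (iii) of the Corollary.

For $A=\ZZ$, we have $W_q(\ZZ)\cong\ZZ$, generated by the $E_8$ form, and $L_1(\ZZ)=0$ by \eqref{gap}. For $n\ge3$, the group $L_n(\ZZ)=L^s_n(\ZZ)$ is $\ZZ,\ZZ/2,0,0$ for $n\equiv0,1,2,3\pmod4$ respectively \cite{Ran81,CD3}. This gives part (iv).

\end{document}
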